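\documentclass[11pt,letterpaper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{{\rm d}}
\newcommand{\vmin}{v_{\rm min}}
\newcommand{\teta}{\tilde\eta}
\notoc

\begin{document}

\title{A Cube-Root Law for Halo-Independent Fits in Direct Dark Matter Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Halo-independent analyses rely on a theorem of Gelmini, Huh and Witte: a likelihood with $\mathcal N$ data entries is maximized by a halo function with at most $\mathcal N-1$ steps. For unbinned data this allows one step per event. We prove that, for Poisson and extended likelihoods with $\nu$ expected events, $O(\nu^{1/3})$ steps suffice on average to reach the maximum within any fixed tolerance. The bound does not depend on the number of bins. It holds for arbitrary energy resolutions, efficiencies, target compositions and combinations of experiments, even if the assumed particle model is wrong. The responses need only be non-decreasing in speed, over a range in which the total response does not vanish. Without background the bound acquires one logarithm. We show that the exponent $1/3$ is optimal, and that the tolerance cannot be removed, because the exact maximum can require one step per event. For Gaussian likelihoods no tolerance is needed: the exact best fit has on average $O(S^{2/3})$ steps, or Galactic streams in the case of modulation amplitudes, where $S^2$ is a squared signal-to-noise ratio proportional to the exposure.}

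\maketitle

\section{Introduction}

Direct detection experiments look for the energy that dark matter (DM) particles of the Galactic halo deposit in a detector. The expected signal depends on the local DM velocity distribution, which has not been measured. Halo-independent methods~\cite{FLW,FKT,GG,FK} avoid modelling it. For a given particle candidate, they fit to the data a non-increasing halo function $\teta(\vmin)$ shared by all experiments.

This fit ranges over infinitely many parameters, and it is made practical by theorems on the form of its solution. For unbinned data the best fit is a staircase with no more steps than there are events~\cite{FKM,GGGH}. Using convex hulls, Gelmini, Huh and Witte~\cite{GHW} showed that any likelihood with $\mathcal N$ data entries is maximized with at most $\mathcal N-1$ steps, or with $\mathcal N$ Galactic streams if the data are modulated (see also~\cite{GS,IR}, and~\cite{Lindsay} for the analogue in statistics). This is still the bound in use~\cite{CGTY}. It grows with every event recorded and every bin added.

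Much smaller bounds are known in statistics for special response functions. An ideal detector with a single nuclide gives the Grenander estimator, which has of order $n^{1/3}$ steps for $n$ events~\cite{Groeneboom}; Ref.~\cite{MW} treats its least-squares counterpart. For mixtures of Gaussians the number of components is at most polylogarithmic~\cite{PW,HSW}. Ref.~\cite{Jiang} treats general kernels that lie very close to a low-dimensional linear space, after reweighting the likelihood at random. The proofs use, respectively, an explicit formula for the fit, analyticity, and low dimension. None of these is available for a general combination of detectors, with several nuclides, thresholds and tabulated efficiencies.

In this paper we show that the cube root found for the ideal detector is an upper bound for all of them. The reason is statistical. Each step that matters for the likelihood makes the fit respond to individual events, and the total response of the fit is limited by how closely a monotonic function can follow noise.

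Secs.~\ref{sec:form} and~\ref{sec:like} give the formalism and the assumptions. In \Sec{sec:main} we state the main result and relate the number of steps to the effect of deleting one event. In \Sec{sec:fluct} we bound this effect and complete the proof. The examples in \Sec{sec:ex} show that neither the exponent nor the tolerance can be dispensed with. \Sec{sec:gauss} deals with Gaussian likelihoods and modulation amplitudes, and \Sec{sec:sum} is a summary. Throughout, $c$ denotes a positive numerical constant, independent of the detectors, the halo and the data, whose value may change from line to line.

\section{Halo-independent formalism}\label{sec:form}

We follow the notation of~\cite{GHW} and consider time-averaged rates until \Sec{sec:gauss}. Let $x$ be everything that is recorded about an event: the experiment, together with either a bin or a detected energy $E'$. The symbol $\int\ud x$ includes the sums over experiments and bins. Let $F(v)$ be the speed distribution in Earth's frame and $\mathcal C=\rho\sigma_{\rm ref}/m$. We describe a halo by the finite non-negative measure
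\begin{equation}
\mu(\ud v)=\mathcal C\,\frac{F(v)}{v}\,\ud v ,\qquad \teta(\vmin)=\mu([\vmin,v_+]),
\end{equation}
on a range of speeds $[v_-,v_+]$. Its normalization is free. We write $K(\mu)$ for the number of delta functions in $F$, which is the number of steps of $\teta$, and set $K=\infty$ if $F$ is not a finite sum of delta functions.

The predicted density of events is
\begin{equation}\label{eq:lambda}
\lambda_\mu(x)=b(x)+\int\Hc(x,v)\,\mu(\ud v),
\end{equation}
where $b\ge0$ is the background and $\Hc\geq0$ is the response function, into which we absorb the exposure. For nuclear recoils,
\begin{equation}\label{eq:H}
\Hc(E',v)=MT\sum_T\frac{C_T}{m_T}\int_{\vmin^T(E_R)\le v}\ud E_R\;\epsilon(E_R,E')\,G_T(E_R,E')\,\frac{v^2}{\sigma_{\rm ref}}\frac{\ud\sigma_T}{\ud E_R},
\end{equation}
with mass fractions $C_T$, efficiency $\epsilon$ and resolution functions $G_T$. For binned data this is integrated over the bin. The total response is $\xi(v)=\int\ud x\,\Hc(x,v)$. We make two assumptions.
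\begin{itemize}
\item[(i)] For each $x$, $\Hc(x,v)$ is finite, non-decreasing and right-continuous in $v$.
\item[(ii)] $\xi$ is finite and continuous, and $\xi(v_-)>0$.
\end{itemize}
The domain of integration in \Eq{eq:H} grows with $v$. Thus the monotonicity in (i) holds whenever $v^2\ud\sigma_T/\ud E_R$ does not decrease with $v$, whatever the functions $\epsilon$ and $G_T$ are. This covers the usual spin-independent and spin-dependent interactions, elastic or inelastic, and those with an additional non-negative $v^2$ term. Assumption (ii) excludes speeds to which every detector is blind. It enters only through the logarithm
\begin{equation}
\Lambda=\ln(\xi_+/\xi_-),\qquad \xi_\pm=\xi(v_\pm),
\end{equation}
which does not change when all exposures are scaled up together.

\section{The likelihood}\label{sec:like}

Let $x_1,\dots,x_n$ be the observed events, with a bin repeated once for each count in it. Any product of Poisson and extended likelihoods has, up to a constant, the logarithm
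\begin{equation}\label{eq:ell}
\ell(\mu)=\sum_{i=1}^n\ln\lambda_\mu(x_i)-\int\xi\,\ud\mu .
\end{equation}
With $L=-2\ln\mathcal L$, we measure the distance from the global maximum by
\begin{equation}
\Delta L(\mu)=2d(\mu),\qquad d(\mu)=\sup_{\mu'}\ell(\mu')-\ell(\mu).
\end{equation}
The supremum runs over all halos. Since $\ell$ depends on $\mu$ through $n+1$ integrals, the Carath\'eodory theorem shows that $n+1$ steps reproduce any of its values.

The events are drawn from a Poisson process with true intensity $\omega(\ud x)$ and expected total $\nu=\int\ud\omega\ge1$. The symbol $\E$ is the average over repetitions of the experiments. We do not require $\omega$ to have the form \eqref{eq:lambda}, so the assumed DM mass, interaction and background may all be wrong. We only need that events do not occur where the model forbids them, i.e.\ that $b(x)+\Hc(x,v_+)>0$ for $\omega$-almost all $x$.

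The background enters our bound through a number $D$. Suppose that, for some $\beta>0$,
\begin{equation}\label{eq:floor}
b(x)\ge\beta\,\Hc(x,v_+)\quad\text{for all }x .
\end{equation}
This is true, for example, if the background is bounded away from zero and the response is bounded. We then define
\begin{equation}\label{eq:D}
D=1+\ln\Big(1+\frac{\nu}{\beta\xi_-}\Big).
\end{equation}
Because $\nu$ and $\xi_-$ are both proportional to the exposure, $D$ is independent of it.

\section{$F(v)$ as a sum of $O(\nu^{1/3})$ delta functions in speed}\label{sec:main}

Our main result is the following. \emph{Assume (i), (ii) and \Eq{eq:floor}. For every $0<\varepsilon\le1$ there is a halo $\hat\mu$, depending on the data, such that}
\begin{equation}\label{eq:main}
\boxed{\;\E\,\Delta L(\hat\mu)\le\varepsilon,\qquad \E\,K(\hat\mu)\le c\,\frac{(1+\Lambda)\,D}{\varepsilon}\;\nu^{1/3}.\;}
\end{equation}
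\emph{Without \Eq{eq:floor}, and in particular with no background, the same holds with}
\begin{equation}\label{eq:D0}
D=1+\ln\big(1+4\nu e^{\Lambda}/\varepsilon\big).
\end{equation}
One can apply this with tolerance $p\varepsilon/2$ and use Markov's inequality. Then, with probability at least $1-p$, a search over staircases with $c(1+\Lambda)D\nu^{1/3}/(p^2\varepsilon)$ steps comes within $\varepsilon$ of the global minimum of $L$.

We will prove \Eq{eq:main} under \Eq{eq:floor}, with $\E\,\Delta L\le\varepsilon/2$. The general case follows from this. Take $\beta=\varepsilon/4\xi_+$ and count a step of height $\beta$ at $v_+$ as part of the background, so that \Eq{eq:floor} holds. Adding this step to any halo lowers $\ell$ by at most $\beta\xi_+$. It therefore costs one step and at most $\varepsilon/2$ in $\Delta L$, and it turns \Eq{eq:D} into \Eq{eq:D0}.

For $0<\tau\le1/4$, let $\hat\mu_\tau$ be a maximizer of\footnote{By (i) and (ii), $\ell$ and $-K$ are upper semicontinuous under weak convergence, and $\ell\to-\infty$ as the mass of $\mu$ grows. Hence the maximum is attained. If there are several maximizers we fix a measurable choice that does not depend on the order of the events.}
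\begin{equation}\label{eq:pen}
\Phi(\mu)=\ell(\mu)-\tau K(\mu).
\end{equation}
The penalty $\tau$ will be very small. It only removes steps that have almost no effect on the likelihood. Let $\hat\lambda$ be the density of events predicted by $\hat\mu_\tau$, and let $\hat\lambda^{(i)}$ be the one obtained by repeating the fit without event $i$.

We will now show that many steps imply a large sensitivity to single events. Precisely, for every data set there are numbers $0\le\gamma_i\le1/4$ such that
\begin{align}
\ln\hat\lambda(x_i)-\ln\hat\lambda^{(i)}(x_i)&\ge\gamma_i ,\label{eq:loo}\\
K(\hat\mu_\tau)&\le1+16\,\Gamma+4\sqrt{2D_n\Gamma/\tau},\label{eq:KG}
\end{align}
where $\Gamma=\sum_i\gamma_i$ and $D_n=\ln(1+n/\beta\xi_-)$.

Let the steps of $\hat\mu_\tau$ lie at $v_1<\dots<v_K$, with heights $w_j>0$. Stationarity in the $w_j$ gives
\begin{equation}\label{eq:stat}
\sum_i\frac{\Hc(x_i,v_j)}{\hat\lambda(x_i)}=\xi(v_j),\qquad\text{and so}\qquad \int\xi\,\ud\hat\mu_\tau\le n .
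\end{equation}
The plateaus of the halo function have heights $\teta_j=w_j+\dots+w_K$, with $\teta_{K+1}=0$ and $\teta_1\le n/\xi_-$. Define $\Delta_j(x)=\Hc(x,v_j)-\Hc(x,v_{j-1})\geq0$, omitting the second term for $j=1$. By \Eq{eq:floor},
\begin{equation}\label{eq:plateau}
\hat\lambda(x)=b(x)+\sum_j\teta_j\Delta_j(x)\ge\sum_j(\teta_j+\beta)\,\Delta_j(x).
\end{equation}

Suppose $K\ge2$. We first select plateaus that are close to a neighbour. For even $j$, put $s_j=\min(w_{j-1},w_j)$. Since $s_j\le\teta_j-\teta_{j+1}$,
\begin{equation}
\sum_{j\ {\rm even}}\frac{s_j}{\teta_j+\beta}\le\sum_{j=1}^K\ln\frac{\teta_j+\beta}{\teta_{j+1}+\beta}\le D_n .
\end{equation}
The sum on the left has $\lfloor K/2\rfloor$ terms. Let $\mathcal J$ label the $k$ smallest, where $k=\lceil\frac12\lfloor K/2\rfloor\rceil$. At least $k$ terms are as large as the largest selected one, so
\begin{equation}\label{eq:kappa}
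\kappa\equiv\max_{j\in\mathcal J}\frac{s_j}{\teta_j+\beta}\le\frac{D_n}{k},\qquad K\le4k+1 .
\end{equation}

For a vector $t=(t_j)_{j\in\mathcal J}$, let $\mu_t$ be obtained by raising plateau $j$ by $t_js_j$. That is, $w_j\to w_j+t_js_j$ and $w_{j-1}\to w_{j-1}-t_js_j$. If $\|t\|_\infty=\max_j|t_j|\le1$, this is a halo with at most $K$ steps. The relative change of $\hat\lambda(x_i)$ is $f_i=(Bt)_i$, where
\begin{equation}\label{eq:B}
B_{ij}=\frac{s_j\Delta_j(x_i)}{\hat\lambda(x_i)}\ge0,\qquad\sum_{j\in\mathcal J}B_{ij}\le\kappa .
\end{equation}
The bound on the row sums follows from \Eq{eq:plateau}. By \Eq{eq:stat} the linear change in $\ell$ vanishes. Hence, whenever all $|f_i|\le1/2$,
\begin{equation}\label{eq:quad}
\ell(\mu_t)-\ell(\hat\mu_\tau)=\sum_i\big[\ln(1+f_i)-f_i\big]\ge-\|f\|^2 ,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.

The penalty now gives a lower bound on $B$:
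\begin{equation}\label{eq:room}
\|Bt\|^2\ge\tau\|t\|_\infty^2\quad\text{for all }t.
\end{equation}
To see this, normalize $\|t\|_\infty=1$. One of $\mu_t$ and $\mu_{-t}$ has fewer than $K$ steps. If $\|Bt\|^2<\tau\le1/4$, then \Eq{eq:quad} applies and shows that this halo has a larger $\Phi$ than $\hat\mu_\tau$, a contradiction.

In particular $B$ has rank $k$. Let $P$ be the orthogonal projector onto its column space and let $h_i=P_{ii}$, so that $0\le h_i\le1$ and $\sum_ih_i=k$. Let $t^{(i)}$ solve $Bt^{(i)}=Pe_i$, where $e_i$ is the $i$th unit vector. Then $h_i$ is both the squared norm of $Bt^{(i)}$ and its $i$th component. Eqs.~\eqref{eq:room} and~\eqref{eq:B} give
\begin{equation}\label{eq:key}
\tau\|t^{(i)}\|_\infty^2\le h_i\le\kappa\|t^{(i)}\|_\infty,\qquad\text{hence}\qquad\|t^{(i)}\|_\infty\le\frac\kappa\tau .
\end{equation}
This is the key inequality. It says that the readjustment of the plateaus called for by any one event is small, however ill-conditioned the response functions are.

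Choose $t=-a\,t^{(i)}$ with $a=\min(1/2,\tau/\kappa)$. Then $\|t\|_\infty\le1$, and the components of $f=-aPe_i$ are at most $1/2$ in absolute value. The objective without event $i$ is $\Phi_i(\mu)=\Phi(\mu)-\ln\lambda_\mu(x_i)$. By \Eq{eq:quad},
\begin{equation}
\Phi_i(\mu_t)-\Phi_i(\hat\mu_\tau)\ge-\|f\|^2-\ln(1+f_i)\ge-a^2h_i+ah_i\ge\frac{ah_i}{2}\equiv\gamma_i .
\end{equation}
The maximizer $\hat\mu^{(i)}$ of $\Phi_i$ does at least as well as $\mu_t$. Therefore
\begin{equation}
\Phi_i(\hat\mu^{(i)})\ge\Phi_i(\hat\mu_\tau)+\gamma_i,\qquad \Phi(\hat\mu_\tau)\ge\Phi(\hat\mu^{(i)}).
\end{equation}
Adding these two inequalities gives \Eq{eq:loo}. Moreover, by \Eq{eq:kappa},
\begin{equation}
\Gamma=\frac{ak}{2}\ge\min\Big(\frac k4,\frac{\tau k^2}{2D_n}\Big),
\end{equation}
which together with $K\le4k+1$ gives \Eq{eq:KG}. If $K\le1$, both statements hold with $\gamma_i=0$.

\section{How many steps the fluctuations can support}\label{sec:fluct}

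We now bound the average of $\Gamma$. Let $\mu_*$ be the halo that would be fitted to data without fluctuations, i.e.\ a maximizer of $\int\ln(\lambda_\mu/b)\,\ud\omega-\int\xi\,\ud\mu$. It exists by upper semicontinuity, since \Eq{eq:floor} bounds $\ln(\lambda_\mu/b)$ by the logarithm of one plus $\teta(v_-)/\beta$. Write $\lambda_*=\lambda_{\mu_*}$. Differentiating along the segment from $\mu_*$ to any other halo $\mu$ gives
\begin{equation}\label{eq:foc}
\int\Big(\frac{\lambda_\mu}{\lambda_*}-1\Big)\ud\omega\le\int\xi\,\ud(\mu-\mu_*).
\end{equation}

As is usual for convex models~\cite{vdG,Patilea}, we compare $\lambda_\mu$ with $\lambda_*$ through the bounded function
\begin{equation}
\psi_\mu=\frac{\lambda_\mu-\lambda_*}{\lambda_\mu+\lambda_*}=\tanh\Big(\frac12\ln\frac{\lambda_\mu}{\lambda_*}\Big).
\end{equation}
Its size and its correlation with the fluctuations of the data are
\begin{equation}
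\|\psi\|_\omega^2=\int\psi^2\ud\omega,\qquad X(\psi)=\sum_i\psi(x_i)-\int\psi\,\ud\omega .
\end{equation}
Let $\mathcal M$ be the set of halos with $\int\xi\,\ud\mu\le\max(n,\nu)$. It contains $\hat\mu_\tau$ by \Eq{eq:stat}, and $\mu_*$ by \Eq{eq:foc} with $\mu=0$. We prove in Appendix~\ref{app:W} that
\begin{equation}\label{eq:W}
W\equiv\sup_{\mu\in\mathcal M}\Big[X(\psi_\mu)-\tfrac14\|\psi_\mu\|_\omega^2\Big]\quad\text{satisfies}\quad \E\,W\le cK_0,\qquad K_0=(1+\Lambda)\nu^{1/3}.
\end{equation}

For any halo $\mu$, with $\psi=\psi_\mu$, the definition of $d$ implies
\begin{equation}
-d(\mu)\le\ell(\mu)-\ell\Big(\frac{\mu+\mu_*}2\Big)=\sum_i\ln[1+\psi(x_i)]-\frac12\int\xi\,\ud(\mu-\mu_*).
\end{equation}
For $|\psi|<1$ we have $\ln(1+\psi)\le\psi-\psi^2/4$ and $\frac12(\lambda_\mu/\lambda_*-1)=\psi/(1-\psi)\ge\psi+\psi^2/2$. Using also \Eq{eq:foc}, we get
\begin{equation}\label{eq:basic}
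\frac14\sum_i\psi(x_i)^2+\frac12\|\psi\|_\omega^2\le d(\mu)+X(\psi).
\end{equation}
For $\mu\in\mathcal M$ we have $X\le W+\|\psi\|_\omega^2/4$, and it follows in turn that
\begin{equation}\label{eq:three}
\|\psi\|_\omega^2\le4(W+d),\qquad X(\psi)\le2W+d,\qquad\sum_i\psi(x_i)^2\le8(W+d).
\end{equation}

Let $\hat\psi$ and $\hat\psi^{(i)}$ correspond to $\hat\lambda$ and $\hat\lambda^{(i)}$. \Eq{eq:loo} implies
\begin{equation}\label{eq:gam}
\gamma_i\le4\big[\hat\psi(x_i)-\hat\psi^{(i)}(x_i)\big]+\hat\psi(x_i)^2 .
\end{equation}
Indeed, the bracket is never negative, so this is clear if $|\hat\psi(x_i)|>1/2$. Otherwise $|\ln(\hat\lambda/\lambda_*)|\le\ln3$ at $x_i$, and the slope of $\tanh(z/2)$ exceeds $1/4$ for $|z|\le\ln3+1/4$.

The Mecke formula (Appendix~\ref{app:thm}) gives $\E\sum_i\hat\psi^{(i)}(x_i)=\E\int\hat\psi\,\ud\omega$. The brackets in \Eq{eq:gam} therefore sum on average to $\E\,X(\hat\psi)$. With \Eq{eq:three} we obtain
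\begin{equation}\label{eq:EG}
\E\,\Gamma\le16\,\E\big[W+d(\hat\mu_\tau)\big].
\end{equation}

It remains to control $d(\hat\mu_\tau)$. Define
\begin{equation}
U(\tau)=\min_\mu\big[d(\mu)+\tau K(\mu)\big]=d(\hat\mu_\tau)+\tau K(\hat\mu_\tau).
\end{equation}
This function is non-decreasing and at most $(n+1)\tau$. Using $\hat\mu_{\tau/2}$ as a trial halo gives $U(\tau)\le U(\tau/2)+(\tau/2)K(\hat\mu_{\tau/2})$. Iterating, with $\tau_j=2^{-j}\tau$,
\begin{equation}\label{eq:dyadic}
U(\tau)\le\sum_{j\ge1}\tau_j\,K(\hat\mu_{\tau_j}).
\end{equation}
Put $u=\E\,U(\tau)$, which is finite. Since $d(\hat\mu_{\tau_j})\le U(\tau)$, Eqs.~\eqref{eq:W} and~\eqref{eq:EG} give $\E\,\Gamma\le c(K_0+u)$ at every penalty $\tau_j$. Jensen's inequality gives $\E D_n\le D$. We insert \Eq{eq:KG} into \Eq{eq:dyadic}, apply the Cauchy--Schwarz inequality and sum the geometric series:
\begin{equation}
u\le c\Big[\tau(K_0+u)+\sqrt{\tau D(K_0+u)}\Big].
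\end{equation}
Now choose
\begin{equation}
\tau=\frac{\varepsilon^2}{c_1DK_0},
\end{equation}
with a numerical constant $c_1\ge4$. Because $D,K_0\ge1$, the right-hand side is at most $2c\,\varepsilon(1+u)/\sqrt{c_1}$. For $c_1$ large enough this gives $u\le\varepsilon(1+u)/8$, and so $u\le\varepsilon/4$. Thus
\begin{equation}
\E\,\Delta L(\hat\mu_\tau)\le2u\le\frac\varepsilon2,\qquad\E\,K(\hat\mu_\tau)\le\frac u\tau\le\frac{c_1DK_0}{4\varepsilon},
\end{equation}
which completes the proof of \Eq{eq:main}.

The idea of counting the components of a fit by its sensitivity to the data appears in~\cite{MW,Kato} for Gaussian noise, and in~\cite{Jiang} for likelihoods with random weights. Those arguments differentiate with respect to a continuous random variable. Poisson counts change by whole events, and following such a change could make a step height negative. Eqs.~\eqref{eq:room} and~\eqref{eq:key} are the new ingredients that overcome this difficulty.

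\section{Examples showing that the result is sharp}\label{sec:ex}

Our first example shows that the exponent $1/3$ is optimal. Take a detector with perfect resolution and label each event by its value of $\vmin$. In suitable units, let $x\in[0,2]$, $v\in[1,2]$, and
\begin{equation}
\Hc(x,v)=T\,\Theta(v-x),\qquad b(x)=T,
\end{equation}
where $T\geq1$ is the exposure. Let the true halo function be $\teta(\vmin)=2-\vmin$ on $[1,2]$. Then $\nu=7T/2$, $\Lambda=\ln2$ and $\beta=1$. The density $\lambda_*$ is the true one, and equals $T(3-x)$ on $[1,2]$.

A halo with $K$ steps divides $[1,2]$ into at most $K+1$ intervals, on each of which $\lambda_\mu/T$ is a constant $g$. If $g\le4$ then $|\psi_\mu|\ge|g-3+x|/6$, and if $g>4$ then $\psi_\mu\ge1/3$. In either case an interval of length $l$ contributes at least $Tl^3/432$ to $\|\psi_\mu\|_\omega^2$. The lengths sum to one, so
\begin{equation}\label{eq:lower}
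\|\psi_\mu\|_\omega^2\ge\frac{T}{432\,(K+1)^2}.
\end{equation}
Now consider any data-dependent halo with $\E\,\Delta L\le1$. Optimizing its overall normalization puts it in $\mathcal M$ without increasing $d$ or $K$. Eqs.~\eqref{eq:three} and~\eqref{eq:lower} give $(K+1)^2\ge T/[1728(W+d)]$. By Jensen's inequality and \Eq{eq:W},
\begin{equation}
\E\,(K+1)\ge\Big[\frac{T}{1728\,\E(W+d)}\Big]^{1/2}\ge c\,\nu^{1/3}.
\end{equation}
This matches \Eq{eq:main} at fixed $\varepsilon$.

The same example shows that the fluctuations are essential. If the data are replaced by their expectation, then $X=0$. Eqs.~\eqref{eq:basic} and~\eqref{eq:lower} then force $K+1\ge c\,(\nu/\Delta L)^{1/2}$. Hence no approximation theorem valid for all data sets could give the cube root.

Our second example shows that the tolerance is necessary. Take $N\ge\nu^3$ bins, each with background $\nu/2N$ and true mean $\nu/N$. Choose speeds $v_-=v_1<\dots<v_N=v_+$, and let the response of bin $i$ be
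\begin{equation}
\Hc(i,v_j)=\frac\nu N\,e^{j/N}\Big(1+\frac{\delta_{ij}}N\Big),
\end{equation}
interpolated linearly between these speeds. It is non-decreasing because $e^{1/N}\ge1+1/N$. Also $\Lambda<1$, and \Eq{eq:floor} holds with $\beta=1/12$, so $D\le1+\ln13$.

A step between two consecutive speeds $v_j$ acts as a positive combination of steps at both. Let $m_j\ge0$ be the expected number of events attributed in this way to $v_j$, and let $M=\sum_jm_j$. Then
\begin{equation}
\lambda_\mu(i)=\frac{\nu}{2N}+\frac{M+m_i/N}{N+1/N},\qquad\ell=\sum_{\rm events}\ln\lambda_\mu(i)-M .
\end{equation}
With probability tending to one as $\nu\to\infty$, we have $n>\nu/2$ and no two events lie in the same or in adjacent bins. The maximum then has $M>0$, because the derivative of $\ell$ at $M=0$ along equal $m_j$ is $2n/\nu-1$. At fixed $M>0$, strict concavity requires $m_i=M/n$ in each occupied bin and $m_i=0$ in all others. Every exact maximizer therefore has $n$ steps. If the same responses are read as piecewise constant functions of an unbinned energy, then $\mathcal N=n+1$ and the bound $\mathcal N-1$ of~\cite{GHW} is attained.

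\section{Gaussian likelihoods and modulation amplitudes}\label{sec:gauss}

For independent Gaussian errors a cube-root law holds for the exact best fit. We measure each background-subtracted entry in units of its error. The data are then $\vec y=\vec y_0+\vec z$, where $\vec z$ is a standard normal vector and the mean $\vec y_0$ is arbitrary. The allowed predictions $\vec R$ form a closed convex set $\mathcal K$. This is either the convex hull of a compact set of generating vectors, one for each step or stream, or the cone over such a hull. The best fit is the projection $\Pi(\vec y)$ onto $\mathcal K$. Let $K$ be the least number of generating vectors needed to represent it.

Write $\vec R_*=\Pi(\vec y_0)$ and, for $r>0$,
\begin{equation}
Z=\sup\big\{\vec z\cdot(\vec R-\vec R_*):\ \vec R\in\mathcal K,\ \|\vec R-\vec R_*\|\le r\big\},\qquad w=\E Z .
\end{equation}
The degrees-of-freedom argument of~\cite{MW,Kato} yields
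\begin{equation}\label{eq:gw}
\E\,K\le2+w+w^2/r^2 ,
\end{equation}
as we now show. In a minimal representation the generating vectors are affinely independent and have positive coefficients. Their differences span a space $V$ of dimension $K-1$, along which $\Pi(\vec y)$ can move in both directions within $\mathcal K$. The residual $\vec y-\Pi(\vec y)$ is thus orthogonal to $V$, and $\Pi(\vec y+\vec e\,)=\Pi(\vec y)+\vec e$ for small $\vec e\in V$. The Jacobian of a projection exists almost everywhere and has a non-negative quadratic form, so ${\rm div}\,\Pi\ge K-1$. Stein's identity then gives $\E K\le1+\E Y$, where $Y=\vec z\cdot(\Pi(\vec y)-\vec R_*)$.

Projections onto convex sets also satisfy $\|\Pi(\vec y)-\vec R_*\|^2\le Y$. If this distance is at most $r$, then $Y\le Z$. Otherwise convexity gives $Y\le Z\sqrt Y/r$. In both cases $Y\le Z+Z^2/r^2$, and \Eq{eq:gw} follows from ${\rm Var}\,Z\le r^2$.

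To estimate $w$ we need one covering bound. Let $\alpha_k$ be signed measures in speed, with total variations $t_k$, and let $Q=\sum_kt_k|\alpha_k|/\|t\|^2$, which is a probability measure. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_k\Big[\int(\phi-\phi')\,\ud\alpha_k\Big]^2\le\|t\|^2\int(\phi-\phi')^2\,\ud Q .
\end{equation}
Let $\phi$ range over the monotonic functions with values in $[0,\phi_{\max}]$. By Appendix~\ref{app:thm}, the vectors $(\int\phi\,\ud\alpha_k)_k$ can be covered by $N(u)$ balls of radius $u$, with
\begin{equation}\label{eq:cover}
\ln N(u)\le c\,\phi_{\max}\|t\|/u .
\end{equation}

Consider first time-averaged rates with free normalization. Let the responses $\Hc_k(v)$ be continuous and non-decreasing, with errors $\sigma_k$. Define $\zeta(v)^2=\sum_k\Hc_k(v)^2/\sigma_k^2$, assume $\zeta(v_-)>0$, and put $\Lambda'=\ln[\zeta(v_+)/\zeta(v_-)]$. \emph{With $S=\max(1,\|\vec y_0\|)$, the number of steps in the exact best fit satisfies}
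\begin{equation}\label{eq:ga}
\E\,K\le c\,(1+\Lambda')^2\,S^{2/3}.
\end{equation}
To prove this, take $r=S^{1/3}$. Since $\|\vec R_*\|\le\|\vec y_0\|$, the vectors that enter $Z$ have $\|\vec R\|\le2S$. Their components are $R_k=\int\teta\,\ud\Hc_k/\sigma_k$, where $\ud\Hc_k$ includes a point mass $\Hc_k(v_-)$ at $v_-$. Monotonicity implies $\teta(v)\le2S/\zeta(v)$. Divide the speeds into $m=\lfloor\Lambda'\rfloor+1$ intervals, on each of which $\zeta$ grows by at most a factor $e$. On each interval \Eq{eq:cover} applies with $\phi_{\max}\|t\|\le2eS$. Covering each contribution to accuracy $u/m$ gives $\ln N(u)\le cm^2S/u$. Dudley's bound then gives $w\le cmS^{2/3}$, and \Eq{eq:ga} follows from \Eq{eq:gw}.

For modulated data we use, as in~\cite{GS,GHW}, a time-independent Galactic distribution $f^{\rm gal}(\vec u)$, which we take to have its support in a fixed ball. We hold $\mathcal C$ fixed. Each entry belongs to an energy bin $k$ and to one of $J$ time weights $e_p(t)$, such as $1$, $\cos\omega t$ and $\sin\omega t$, normalized so that $|e_p|\le1$. Its prediction is
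\begin{equation}
R_{kp}=\frac1{\sigma_{kp}}\Big\langle e_p(t)\int\ud^3u\,f^{\rm gal}(\vec u)\;g_k\big(|\vec u-\vec v_\odot-\vec v_\oplus(t)|\big)\Big\rangle_t,\qquad g_k(v)=\frac{\mathcal C\,\Hc_k(v)}{v},
\end{equation}
where $\langle\cdot\rangle_t$ is the time average. Here monotonicity is not needed. We assume only that $g_k$ is continuous and that $V_k=|g_k(0)|+\int|\ud g_k|$ is finite over the allowed speeds. \emph{The number of Galactic streams in the exact best fit satisfies}
\begin{equation}\label{eq:gb}
\E\,K\le2+c\,(JS)^{2/3},\qquad\text{where now}\quad S^2=\sum_{k,p}\frac{V_k^2}{\sigma_{kp}^2}.
\end{equation}
To prove this, let $\bar F(v,t)$ be the fraction of particles with speed at least $v$ in Earth's frame. Then $R_{kp}=\int\langle e_p\bar F\rangle_t\,\ud g_k/\sigma_{kp}$, with a point mass $g_k(0)$ at $v=0$. Splitting $e_p$ into its positive and negative parts writes $\langle e_p\bar F\rangle_t$ as a difference of two monotonic functions with values in $[0,1]$. Let $S_p^2=\sum_kV_k^2/\sigma_{kp}^2$. Applying \Eq{eq:cover} to accuracy $u/\sqrt J$ for each $p$ gives
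\begin{equation}
\ln N(u)\le c\sqrt J\sum_pS_p/u\le cJS/u .
\end{equation}
Thus $w\le c\sqrt{JSr}$, and the choice $r=(JS)^{1/3}$ in \Eq{eq:gw} gives \Eq{eq:gb}.

The proof also applies if $\mathcal C$ is free below a maximum value, used in the definition of $g_k$. It applies as well to isotropic distributions, with shells of fixed Galactic speed in place of streams. When the errors are statistical, $S^2$ is proportional to the exposure, so Eqs.~\eqref{eq:ga} and~\eqref{eq:gb} grow as its cube root. Neither contains the number of energy bins.

\section{Summary}\label{sec:sum}

The convex hull theorem of~\cite{GHW} allows one step of the halo function for each data entry. We have shown that for Poisson and extended likelihoods $O(\nu^{1/3})$ steps reach the maximum within any fixed tolerance, for all detectors satisfying (i) and (ii), with one additional logarithm if there is no background. The exponent is optimal, and no sublinear bound holds for the exact maximum in this generality. For Gaussian likelihoods the exact best fit obeys a cube-root law in the exposure, both for steps and for Galactic streams.

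These results concern the growth of the fit with the amount of data. We have not evaluated the constant $c$, and for a few events or a few bins $\mathcal N-1$ remains the useful bound. We do not claim that the dependence on $\varepsilon$, $\Lambda$, $D$ or $J$ is optimal. Nuisance parameters, products of Gaussian with Poisson likelihoods, and the constrained fits used to draw confidence bands are not covered by our proofs.

\appendix

\section{Theorems used}\label{app:thm}

\subsection{Monotonic functions}
A bracket of size $u$ in $L^2(Q)$ is the set of functions lying between two functions whose difference has norm at most $u$. For every probability measure $Q$ on the line, the monotonic functions with values in $[0,1]$ are covered by at most $e^{c/u}$ brackets of size $u$ (Theorem 2.7.5 of~\cite{vdVW}).

\subsection{Empirical processes}
Let $x_1,\dots,x_n$ be independent with law $Q$. Consider a class of functions with $|f|\le1$ and $\int f^2\ud Q\le\delta^2$, covered by $N_{[\,]}(u)$ brackets of size $u$ in $L^2(Q)$. Put
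\begin{equation}
Y=\sup_f\Big|\sum_i\Big(f(x_i)-\int f\ud Q\Big)\Big|,\qquad I=\int_0^\delta\sqrt{1+\ln N_{[\,]}(u)}\,\ud u .
\end{equation}
Then (Lemma 3.4.2 of~\cite{vdVW} and Chapter 11 of~\cite{BLM})
\begin{equation}\label{eq:emp}
\E Y\le c\big(\sqrt n\,I+I^2/\delta^2\big),\qquad{\rm Var}\,Y\le c\big(\E Y+n\delta^2\big).
\end{equation}

\subsection{Mecke formula}
For a Poisson process $\mathcal D$ of finite intensity $\omega$ and a bounded measurable function $f$,
\begin{equation}
\E\sum_if(x_i,\mathcal D^{(i)})=\E\int f(x,\mathcal D)\,\omega(\ud x),
\end{equation}
where $\mathcal D^{(i)}$ is $\mathcal D$ with event $i$ removed (Chapter 4 of~\cite{LP}).

\subsection{Gaussian vectors}
Let $\vec z$ be standard normal. Stein's identity~\cite{Stein} states that $\E\,\vec z\cdot\vec f(\vec z)=\E\,{\rm div}\vec f$ for Lipschitz maps $\vec f$. A real function of $\vec z$ with Lipschitz constant $r$ has variance at most $r^2$. Dudley's bound states that if a subset of the ball of radius $r$ contains the origin and is covered by $N(u)$ balls of radius $u$, then the expected supremum of $\vec z\cdot\vec R$ over it is at most $c\int_0^r\sqrt{\ln N(u)}\,\ud u$. For the last two statements see Chapters 3 and 13 of~\cite{BLM}.

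\section{Proof of the bound on $W$}\label{app:W}

Put $m=\lfloor\Lambda\rfloor+1$, $A=m^{3/2}\sqrt\nu$ and $q=\max(1,n/\nu)$. We first count brackets for the functions $\psi_\mu$ with $\mu\in\mathcal M$, at fixed $n$.

By (i) we can write $\lambda_\mu(x)=b(x)+\int\teta(v)\,\ud\Hc(x,v)$. Here $\ud\Hc(x,\cdot)$ is a non-negative measure that includes a point mass $\Hc(x,v_-)$ at $v_-$. Define
\begin{equation}
\xi_*(v)=\int\frac{\Hc(x,v)}{\lambda_*(x)}\,\omega(\ud x).
\end{equation}
This function is non-decreasing. \Eq{eq:foc}, applied to $\mu_*$ plus a step at $v$, gives $\xi_*(v)\le\xi(v)$.

Suppose that $0\le\phi^-\le\sqrt{\teta}\le\phi^+$. Let $\lambda^\pm=b+\int(\phi^\pm)^2\ud\Hc$, and let $\psi^\pm$ be the corresponding functions $\psi$, so that $\psi^-\le\psi_\mu\le\psi^+$. The triangle inequality in $L^2$ gives
\begin{equation}
\big(\sqrt{\lambda^+}-\sqrt{\lambda^-}\big)^2\le\int(\phi^+-\phi^-)^2\,\ud\Hc(x,v).
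\end{equation}
As a function of $\sqrt{\lambda/\lambda_*}$, $\psi$ has slope less than $2$. Therefore
\begin{equation}\label{eq:contract}
\|\psi^+-\psi^-\|_\omega^2\le4\int(\phi^+-\phi^-)^2\,\ud\xi_*(v).
\end{equation}
The resolution and efficiency functions have now dropped out, except through $\xi_*$.

Divide the speeds into the $m$ intervals on which $e^l\xi_-\le\xi(v)<e^{l+1}\xi_-$, for $l=0,\dots,m-1$. For $\mu\in\mathcal M$ we have $\teta(v)\xi(v)\le q\nu$. On interval $l$, the function $\sqrt{\teta}$ is thus monotonic and at most $(q\nu e^{-l}/\xi_-)^{1/2}$, while the mass of $\ud\xi_*$ is at most $e^{l+1}\xi_-$. By Appendix~\ref{app:thm}, $\exp(c\sqrt{q\nu m}/u)$ brackets of size $u/2\sqrt m$ suffice on each interval. Combining the intervals and using \Eq{eq:contract}, the functions $\psi_\mu$ are covered by brackets of size $u$ in $L^2(\omega)$ whose number obeys
\begin{equation}
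\ln N_{[\,]}(u)\le c\sqrt q\,A/u .
\end{equation}

Let $Z(r)$ be the supremum of $|X(\psi_\mu)|$ over $\mu\in\mathcal M$ with $\|\psi_\mu\|_\omega\le r$. Given $n$, the events are independent with law $Q=\omega/\nu$, and
\begin{equation}
X(\psi)=\sum_i\Big(\psi(x_i)-\int\psi\,\ud Q\Big)+(n-\nu)\int\psi\,\ud Q .
\end{equation}
The last term is at most $|n-\nu|\,r/\sqrt\nu$ in absolute value, and this bound has mean square $r^2$. To the first term we apply \Eq{eq:emp} with $\delta=r/\sqrt\nu$ and $I\le\delta+cq^{1/4}\sqrt{Ar/\nu}$. For $r\ge r_0\equiv A^{1/3}\geq1$, the conditional mean of its supremum is at most
\begin{equation}
cq\big(r+\sqrt{Ar}+A/r+1\big)\le cq\big(r+\sqrt{Ar}\big).
\end{equation}
Adding the variance from \Eq{eq:emp}, and using $\E q^2\le3$, we find
\begin{equation}\label{eq:Z2}
\E\,Z(r)^2\le c\,(Ar+r^2)\qquad\text{for }r\ge r_0 .
\end{equation}

Finally, let $r_j=2^jr_0$. If $r_{j-1}<\|\psi\|_\omega\le r_j$, then
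\begin{equation}
X(\psi)-\tfrac14\|\psi\|_\omega^2\le Z(r_j)-\frac{r_j^2}{16}\le\frac{4Z(r_j)^2}{r_j^2}.
\end{equation}
Since $\|\psi\|_\omega\le\sqrt\nu$, only $j\le1+\log_2\sqrt\nu$ can occur. By \Eq{eq:Z2},
\begin{equation}
\E\,W\le\E\,Z(r_0)+c\sum_j\Big(\frac A{r_j}+1\Big)\le c\big(A^{2/3}+1+\ln\nu\big)\le c\,(1+\Lambda)\,\nu^{1/3},
\end{equation}
which is \Eq{eq:W}.

\end{document}
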